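\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\law}{\mathscr L}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\un}{^{(n)}}
\newcommand{\bone}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A short proof of the Dickman approximation for
quasi-logarithmic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Nietlispach showed that the weighted sum of independent random
variables attached to a quasi-logarithmic combinatorial structure is close
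to the Dickman distribution, both globally and locally. We give a short and
elementary proof, under their hypotheses and with error bounds of the same
or smaller order. Their coupling is replaced by a single contraction
inequality. Stein's method and the intermediate compound Poisson
approximation are replaced by an integration by parts in the delay equation
for the Dickman distribution. The limit theorems for the largest component
and for the small components follow in a few lines.
\end{abstract}

{\it Running head:} Dickman approximation simplified

\section{Introduction}

A random permutation splits into cycles, and a random polynomial over a
finite field into irreducible factors. In these and many other examples, the
numbers $C_i\un$ of components of size~$i$ in a structure of size~$n$ obey
the \emph{conditioning relation}
\begin{equation}\label{cond}
  \law(C_1\un,\dots,C_n\un)\ =\ \law(Z_1,\dots,Z_n\mid T_{0,n}=n),
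  \qquad T_{a,n}:=\sum_{i=a+1}^n iZ_i,
\end{equation}
for independent $\mathbb Z_+$-valued random variables $Z_1,Z_2,\dots$.
Arratia, Barbour and Tavar\'e~(2003) [ABT] developed the theory of the
\emph{logarithmic} case, in which $\theta_i:=i\ex Z_i$ and $i\pr[Z_i=1]$ have
a common limit $\theta>0$. In some of the additive arithmetic semigroups of
Knopfmacher~(1979), however, the $\theta_i$ oscillate for ever. To cover
these, Barbour and Nietlispach~(2011) [BN] introduced the
\emph{quasi-logarithmic} class, in which the $\theta_i$ approach $\theta$
only on average, and many of them may vanish. Their main theorem
[BN, Theorem~3.4] states that, for such structures,
\begin{equation}\label{main}
  \sup_{j\ge nx}\bigl|n\pr[T_{a,n}=j]-p_\theta(j/n)\bigr|\ \to\ 0
  \qquad\text{for all } x>0,\ a=o(n),
\end{equation}
where $p_\theta$ is the density of the Dickman distribution $P_\theta$. It
includes an error bound, which is a power of $(a+1)/n$ under slightly
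stronger conditions. Their results on component sizes all rest on this
theorem.

The proof in [BN] has two parts. The first shows that $\law(T_{a,n})$ is
almost invariant under a unit translation. It uses a coupling that runs in
two phases, chooses its pairs of indices adaptively, and is analysed by
hitting time estimates and by Chernoff and martingale inequalities. The
second compares $T_{a,n}$ with a compound Poisson distribution by Stein's
method. It needs bounds from [ABT] on the solutions of the Stein equation,
separate lower tail estimates, and two further theorems from [ABT] to get
from the compound Poisson distribution to~$P_\theta$.

In this paper, each part is replaced by one observation. For the first, a
fair step of size comparable to~$h$ reduces $\sqrt h$, on average, by a fixed
factor. This shows that each interval of indices $(N,3N]$ contracts a
weighted maximum of translation distances (Theorem~\ref{shift}). For the
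second, the distribution of $n^{-1}T_{a,n}$ nearly satisfies the delay
equation for~$P_\theta$, and multiplying by a sign and integrating shows that
a near solution is close to the true one (Lemma~\ref{stable}). The global and
local approximations, Theorems \ref{global} and~\ref{local}, are then read
off directly. The only facts that we quote are the classical properties
of~$p_\theta$ listed at~\eqref{delay}. Component sizes are treated in
Section~\ref{structures}, and two routine estimates are proved in
Section~\ref{technical}.

Several ingredients are not new. Trading a component of size~$i$ for one of
size $i+d$, size biasing, and averaging the $\theta_i$ over blocks all come
from [BN], whose coupling builds on Mineka~(1973) and Rogers~(1999).
Extracting a fair coin from a lattice distribution is the Bernoulli part
method of McDonald~(1979). Barbour and P\'osfai~(2010) used geometrically
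growing intervals to get sharp translation bounds, but their argument needs
nearly Poisson $Z_i$ and long stretches on which the $\theta_i$ are bounded
below. Multiplication by a sign is a standard device for proving $L^1$
stability of transport equations. Here it does the work of
[ABT, (9.14) and Lemma~9.3], and it is related to the Wasserstein contraction
argument given in Goldstein~(2017). Among other related results,
Manstavi\v cius~(2009) treats the small components analytically when the
$Z_i$ are Poisson and the $\theta_i$ are bounded above and below, and de la
Bret\`eche and Tenenbaum~(2021) give precise local estimates for Bernoulli
$Z_i$ with means~$1/i$. Bhattacharjee and Schulte~(2022) and
Bhattacharjee~(2026) use Stein's method for Dickman approximation in the
Kolmogorov distance.

\section{An alternative to coupling}\label{contraction}

For an integer valued random variable~$W$, write
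$\Delta_h(W):=\dtv(\law(W),\law(W+h))$. This is subadditive and even in~$h$,
and does not increase when an independent random variable is added to~$W$.
Let $\xi$ be uniform on $\{0,1\}$ and independent of~$W$. Then
$\law(W+d\xi)-\law(W+d\xi+h)$ is the average of $\law(W)-\law(W+d+h)$ and
$\law(W+d)-\law(W+h)$, so that
\begin{equation}\label{coin}
  \Delta_h(W+d\xi)\ \le\ \tfrac12\{\Delta_{h+d}(W)+\Delta_{h-d}(W)\}.
\end{equation}

Now let $(X_i,\,i\ge1)$ be independent and $\mathbb Z_+$-valued, with
$S_{a,n}:=\sum_{i=a+1}^nX_i$. As in [BN], put
\begin{gather*}
  q(i,d):=\min\{\pr[X_i=0]\,\pr[X_{i+d}=i+d],\ \pr[X_i=i]\,\pr[X_{i+d}=0]\},\\
  E(d,\psi):=\{i\colon q(i,d)\ge\psi/(i+d)\}.
\end{gather*}
The hypothesis is that, for some coprime $r,s\in\mathbb N$, some
$k\in\mathbb N$ and some $\psi>0$,
\begin{equation}\label{pairs}
  E(d,\psi)\cap(jk,(j+1)k]\ne\emptyset
  \quad\text{for all } j\ge1,\ d\in D:=\{r\}\cup\{s2^g,\,g\ge0\}.
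\end{equation}
The following is [BN, Theorem~2.1].

\begin{theorem}\label{shift}
If \eqref{pairs} holds, there is a $\gamma\in(0,1]$, depending only on
$r,s,k$ and~$\psi$, such that
\[
  \Delta_1(S_{a,n})\ \le\ 6\{(a+1)/n\}^\gamma\qquad\text{for all } 0\le a<n.
\]
\end{theorem}

\begin{proof}
Let $N\le n/3$ be a positive multiple of~$k$, and let $d\in D$ with $d\le N$.
The interval $(N,2N]$ contains at least $N/k$ elements $i$ of $E(d,\psi)$.
Each of the pairs $\{i,i+d\}\subset(N,3N]$ meets at most two others, so we
can select at least $N/(3k)$ disjoint ones. For each of these, $X_i+X_{i+d}$
takes each of the values $i$ and $i+d$ with probability at least $\psi/(3N)$.
We may therefore generate these sums by marking the pairs independently with
probability $2\psi/(3N)$, and giving a marked pair the sum $i+d\xi$, for a
fresh fair coin~$\xi$. Some pair is marked with probability
$\pi\ge c:=1-e^{-2\psi/(9k)}$. On this event, apply \eqref{coin} to the coin
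of the first marked pair and to $W:=S_{3N,n}$, conditioning on everything
else. This gives
\begin{equation}\label{step}
  \Delta_h(S_{N,n})\ \le\ (1-\pi)\Delta_h(W)
     +\tfrac12\pi\{\Delta_{h+d}(W)+\Delta_{h-d}(W)\}.
\end{equation}

Define $H:=\{r,2r,\dots,(s-1)r\}\cup s\mathbb Z_+$ and
\[
  M(N)\ :=\ \max\{h^{-1/2}\Delta_h(S_{N,n})\colon h\in H,\ 0<h\le N\}\ \le\ 1,
\]
the maximum of the empty set being zero. Given $h\in H$ with $0<h\le N$, let
$d$ be the largest number $s2^g\le h$ if $s$ divides~$h$, and let $d=r$
otherwise. In both cases, $h\pm d\in H$ and $h/(2s)\le d\le h$. Since
$\frac12(\sqrt{1+u}+\sqrt{1-u})\le1-u^2/8$ for $0\le u\le1$, it follows from
\eqref{step} that
\begin{equation}\label{contract}
  M(N)\ \le\ \lambda M(3N),\qquad\text{where}\quad\lambda:=1-c/(32s^2)<1.
\end{equation}

Take $N_0:=krs(a+1)$, and suppose that $N_0\le n$. Iterating
\eqref{contract} gives $M(N_0)\le\lambda^{-1}(N_0/n)^{\gamma_1}$, with
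$\gamma_1:=\log_3(1/\lambda)\in(0,1)$. As $1=ur-vs$ for some $0\le u\le s$
and $0\le v\le r$, we have
\[
  \Delta_1(S_{a,n})\ \le\ s\Delta_r(S_{N_0,n})+r\Delta_s(S_{N_0,n})
  \ \le\ 2rs\lambda^{-1}(N_0/n)^{\gamma_1}\ =:\ K\{(a+1)/n\}^{\gamma_1}.
\]
The final bound is trivially true if $N_0>n$. Because $\Delta_1\le1$, we may
raise it to a power $t\in(0,1]$ for which $K^t\le6$.
\end{proof}

\section{Approximation by the Dickman distribution}\label{dickman}

We keep the setting of [BN]. Each $Z_i$ is a sum of $r_i\ge1$ independent and
identically distributed $\mathbb Z_+$-valued random variables
$Z_{i1},\dots,Z_{ir_i}$; the choice $r_i=1$ is always allowed. For $k\ge1$,
define
\[
  \eps_{ik}:=\frac{ir_i}{\theta_i}\pr[Z_{i1}=k]-\bone\{k=1\},\qquad
  \mu_i:=\sum_{k\ge1}k\sup_{j\ge i}|\eps_{jk}|,
\]
with $\eps_{ik}:=0$ if $\theta_i=0$. For a given $\theta>0$, set
\[
  \delta(m,\theta):=\sup_{j\ge0}
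     \Bigl|\theta-\frac1m\sum_{i=1}^m\theta_{jm+i}\Bigr|,\qquad
  \Theta:=\max\{1,\theta,\sup_i\theta_i\}.
\]
The $\mu_i$ are assumed to be finite. So is $\Theta$, as is automatic if any
$\delta(m,\theta)$ is finite.

\begin{defin}\label{qlc}
A structure satisfying \eqref{cond} satisfies QLC if $\mu_m\to0$ and
$\delta(m,\theta)\to0$ as $m\to\infty$, and if \eqref{pairs} holds with
$E(d,\psi)$ replaced by
\[
  E'(d,\psi):=\{i\colon\mu_i\le\tfrac12,\ \min(\theta_i,\theta_{i+d})\ge4\psi\}.
\]
It satisfies QLC2 if also $\mu_m+\delta(m,\theta)=O(m^{-\beta})$ for some
$\beta>0$.
\end{defin}

Our bounds are expressed in terms of
\begin{align*}
  \eta_1&:=\delta(m,\theta)+\tfrac12\Theta m\Delta
     +n^{-1}\{2\Theta^2\sigma_n+2\Theta m+\theta(a+1)+1\},\\
  \eta_2&:=\delta(m,\theta)+3\Theta m\Delta+12\Theta^3\sigma_l\Delta
     +4\Theta^2(\mu_l+1/l),
\end{align*}
where $m\ge1$ and $l\ge2\Theta$ are arbitrary integers, and
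\[
  \Delta:=\Delta_1(T_{a,n}),\qquad
  \sigma_l:=\sum_{i=1}^l\Bigl(\mu_i+\frac1{ir_i}\Bigr).
\]

Both quantities are small under QLC. Indeed, if $i\ge2\Theta$ and
$\mu_i\le\frac12$, then $\pr[Z_i=0]\ge\frac12$ and
$\pr[Z_i=1]\ge r_i\pr[Z_{i1}=1]\,\pr[Z_i=0]\ge\theta_i/(4i)$. Thus
$X_i:=iZ_i$ satisfies \eqref{pairs}, once $\psi$ is halved and $k$ is
replaced by a multiple exceeding~$2\Theta$. By Theorem~\ref{shift},
$\Delta\le6\alpha^\gamma$, where $\alpha:=(a+1)/n$. Since $\sigma_l=O(l)$ and
$\sigma_n\le\sigma_l+n(\mu_l+1/l)$, we obtain
\begin{equation}\label{rates}
  \eta_1+\eta_2\ =\ O\bigl(\delta(m,\theta)+\mu_m+\alpha^{\gamma/2}\bigr)
  \qquad\text{for}\quad m=l=\lceil2\Theta\alpha^{-\gamma/2}\rceil.
\end{equation}
This tends to zero with $\alpha$ under QLC, and is bounded by a multiple of a
positive power of~$\alpha$ under QLC2.

The Dickman distribution $P_\theta$ has mean~$\theta$. Its density $p_\theta$
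is continuous on $(0,\infty)$ and, with $F_\theta$ its distribution function
and $\gamma_E$ Euler's constant,
\begin{equation}\label{delay}
\begin{aligned}
  xp_\theta(x)&=\theta\{F_\theta(x)-F_\theta(x-1)\},&&x>0;\\
  p_\theta(x)&=e^{-\gamma_E\theta}x^{\theta-1}/\Gamma(\theta),&&0<x\le1;
\end{aligned}
\end{equation}
see Vervaat~(1972) or [ABT, Chapter~4]. In particular,
$p_\theta(x)\le\theta/x$ and $F_\theta(x)\le x^\theta$ for all $x>0$. We first
show that the delay equation in~\eqref{delay} is stable.

\begin{lemma}\label{stable}
Let $F$ be a distribution function on $[0,\infty)$ with finite mean and with
density~$f$. Put $e(x):=xf(x)-\theta\{F(x)-F(x-1)\}$ and $G:=F-F_\theta$. If
$\eta>0$ and $\int_0^\infty|e|\le\eta$, then, for all $x>0$,
\[
  \int_0^\infty|G|\le\eta,\qquad
  |G(x)|\le\frac{(1+2\theta)\eta}{x},\qquad
  |G(x)|\le2(1+\theta)(\eta\wedge1)^{\theta/(1+\theta)}.
\]
\end{lemma}

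\begin{proof}
The function $G$ is absolutely continuous and vanishes on $(-\infty,0]$. As
both means are finite, $G$ and $xG'(x)$ are integrable, and $xG(x)\to0$ as
$x\to\infty$. By~\eqref{delay}, almost everywhere on $(0,\infty)$,
\begin{equation}\label{Geq}
  xG'(x)\ =\ \theta G(x)-\theta G(x-1)+e(x).
\end{equation}
Multiplying by $\sgn G(x)$ gives
\[
  x\,|G|'(x)\ \ge\ \theta|G(x)|-\theta|G(x-1)|-|e(x)|.
\]
Integrate over $(0,\infty)$. The left side yields $-\int|G|$, by parts, and
the first two terms on the right cancel. This proves the first bound. The
second follows from it and~\eqref{Geq}, because
$x|G(x)|\le\int_x^\infty y|G'(y)|\,dy\le2\theta\eta+\eta$. For the third, let
$y:=\eta^{1/(1+\theta)}$. If $x\ge y$, the second bound gives
$|G(x)|\le(1+2\theta)y^\theta$. If $x<y$, then
$|G(x)|\le F_\theta(y)+|G(y)|\le(2+2\theta)y^\theta$, since $F$ and
$F_\theta$ are increasing. Finally, $|G|\le1$.
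\end{proof}

Next, we show that $p(j):=\pr[T_{a,n}=j]$, $j\in\mathbb Z$, nearly satisfies
a discrete form of the same equation. Note that
\begin{equation}\label{point}
  \sum_j|p(j)-p(j-1)|=2\Delta,\qquad\text{and hence}\quad\max_jp(j)\le\Delta.
\end{equation}

\begin{lemma}\label{residual}
For $0\le a\le n$, the quantity
$R(j):=jp(j)-\theta\sum_{i=a+1}^np(j-i)$ satisfies
\[
  \sum_j|R(j)|\ \le\ n\eta_1-\theta(a+1)-1
  \qquad\text{and}\qquad\max_j|R(j)|\ \le\ \eta_2.
\]
\end{lemma}

\begin{proof}
For $a<i\le n$, let $p_i(j):=\pr[T_{a,n}-iZ_{i1}=j]$. Conditioning on
$Z_{i1}$ gives
\begin{align*}
  jp(j)&=\sum_{i=a+1}^nir_i\,\ex\bigl[Z_{i1}\bone\{T_{a,n}=j\}\bigr]
    =\sum_{i=a+1}^n\sum_{k\ge1}ir_ik\,\pr[Z_{i1}=k]\,p_i(j-ik),\\
  p(j-i)&=\sum_{k\ge1}\pr[Z_{i1}=k-1]\,p_i(j-ik).
\end{align*}
Hence, with $c_{ik}:=ir_ik\,\pr[Z_{i1}=k]-\theta_i\pr[Z_{i1}=k-1]$,
\[
  R(j)\ =\ \sum_{i=a+1}^n(\theta_i-\theta)p(j-i)
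     +\sum_{i=a+1}^n\sum_{k\ge1}c_{ik}\,p_i(j-ik)\ =:\ R_1(j)+R_2(j).
\]
Lemma~\ref{blocks} with $y_i=p(j-i)$, together with~\eqref{point}, shows that
\[
  \sum_j|R_1(j)|\le n\delta(m,\theta)+\tfrac12\Theta mn\Delta+2\Theta m,
  \qquad|R_1(j)|\le\delta(m,\theta)+3\Theta m\Delta,
\]
and Lemma~\ref{coeffs} gives $\sum_j|R_2(j)|\le2\Theta^2\sigma_n$.

To bound $R_2$ pointwise, use $\pr[Z_{i1}=v]\,p_i(j)\le p(j+iv)$ and
$\ex Z_{i1}\le\Theta/i$. By Markov's inequality, some $v\le2\Theta$ has
$\pr[Z_{i1}=v]\ge1/(6\Theta)$, so that $p_i\le6\Theta\Delta$ for all~$i$. If
$i>l$, then $\pr[Z_{i1}=0]\ge\frac12$, so that $p_i\le2p$. Since
$\sum_ip(j-ik)\le1$ for each~$k$, Lemma~\ref{coeffs} now yields
\[
  |R_2(j)|\ \le\ 6\Theta\Delta\sum_{i\le l}\sum_k|c_{ik}|
     +2\sum_k\sup_{i>l}|c_{ik}|
  \ \le\ 12\Theta^3\sigma_l\Delta+4\Theta^2(\mu_l+1/l).\qedhere
\]
\end{proof}

Putting the two lemmas together gives the global approximation, in the
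Wasserstein distance~$\dw$.

\begin{theorem}\label{global}
For all $0\le a\le n$,
\[
  \dw\bigl(\law(n^{-1}T_{a,n}),P_\theta\bigr)\ \le\ \eta_1.
\]
The left side tends to zero under QLC if $a=o(n)$, and is
$O(\{(a+1)/n\}^{\beta_1})$ under QLC2, for some $\beta_1>0$.
\end{theorem}

\begin{proof}
Let $F$ be the distribution function of $n^{-1}(T_{a,n}+U)$, where $U$ is
uniform on $[0,1]$ and independent of $T_{a,n}$. If $nx=j+u$, with
$j\in\mathbb Z$ and $0\le u<1$, then
\begin{equation}\label{interp}
  f(x)=np(j),\qquad F(x)=\pr[T_{a,n}<j]+up(j).
\end{equation}
Thus, in the notation of Lemma~\ref{stable},
\[
  e(x)\ =\ R(j)-\theta\sum_{i=1}^ap(j-i)+u\{(1-\theta)p(j)+\theta p(j-n)\},
\]
and Lemma~\ref{residual} gives
\begin{equation}\label{ebound}
  \int_0^\infty|e|\ \le\ \frac1n\Bigl\{\sum_j|R(j)|+\theta a+\theta+\frac12\Bigr\}
  \ \le\ \eta_1-\frac1{2n}.
\end{equation}
By Lemma~\ref{stable}, this bounds $\int|G|$, which is the Wasserstein
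distance between $F$ and~$F_\theta$. Removing $U$ costs at most $1/(2n)$. The
last two assertions follow from~\eqref{rates}.
\end{proof}

The main theorem needs no further estimates.

\begin{theorem}\label{local}
For all $0\le a\le n$ and $j\ge2a+1$,
\begin{multline}\label{llt}
  \bigl|n\pr[T_{a,n}=j]-p_\theta(j/n)\bigr|\\
  \le\ \frac nj\Bigl[\eta_2+4\theta(1+\theta)\Bigl\{\frac nj\,\eta_1
     +\bone\{j>n\}(\eta_1\wedge1)^{\theta/(1+\theta)}\Bigr\}\Bigr].
\end{multline}
For any $x>0$, the supremum of the left side over $j\ge nx$ tends to zero
under QLC if $a=o(n)$, and is $O(\{(a+1)/n\}^{\beta_2})$ under QLC2, for some
$\beta_2>0$.
\end{theorem}

\begin{proof}
Take $F$ as in the previous proof, and write $y:=j/n$ and
$z:=(j-a)/n\ge y/2$. By~\eqref{interp},
$jp(j)=R(j)+\theta\{F(z)-F(y-1)\}$. Subtracting~\eqref{delay}, we find that
\[
  y\{np(j)-p_\theta(y)\}\ =\ R(j)+\theta G(z)-\theta G(y-1)
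     -\theta\{F_\theta(y)-F_\theta(z)\}.
\]
Here $|R(j)|\le\eta_2$. By \eqref{ebound} and Lemma~\ref{stable},
$|G(z)|\le2(1+2\theta)\eta_1/y$ and
$|G(y-1)|\le2(1+\theta)(\eta_1\wedge1)^{\theta/(1+\theta)}$; moreover
$G(y-1)=0$ if $j\le n$. Finally,
$F_\theta(y)-F_\theta(z)\le\theta a/(nz)\le2\eta_1/y$. This
proves~\eqref{llt}.

If $2a+1\le nx$, the remaining assertions follow from~\eqref{rates}. If not,
then $(a+1)/n>x/2$, and it is enough to note that $p_\theta(j/n)\le\theta/x$
and $np(j)\le(\theta+\eta_2)/x=O(1)$ for $j\ge nx$.
\end{proof}

These results contain the error bounds of [BN], up to constant factors. The
quantity $\eta_1$ is at most twice the bound in [BN, Theorem~3.3], and is of
the same order as their $\eps_1$. The bound in [BN, Theorem~3.4] is at least
a constant multiple of
\[
  \frac nj\Bigl\{\frac nj\,\eta_1+\eta_1^{\theta/(4+\theta)}+\delta(m,\theta)
     +m^2\Delta+\inf_{l'\ge1}\Bigl(\Delta\sum_{i<l'}\mu_i+\mu_{l'}\Bigr)\Bigr\}.
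\]
To compare this with \eqref{llt}, take $l=\lceil2\Theta/\Delta\rceil$. As the
$\mu_i$ are non-increasing, $\mu_l+\Delta\sum_{i\le l}\mu_i$ is at most a
constant times the infimum, while
$1/l+\Delta\sum_{i\le l}1/i=O(\Delta\log(2/\Delta))=O(\eta_1^{\theta/(4+\theta)})$.
Thus \eqref{llt} implies their bound, with $m^2\Delta$ improved to $m\Delta$.

\section{Quasi-logarithmic structures}\label{structures}

For completeness, we deduce the two principal applications,
[BN, Theorems 4.1 and~4.3]. The first deduction follows [BN]; the second is
shorter than theirs.

\subsection{The size of the largest component}

\begin{theorem}
Under QLC, the size $L\un$ of the largest component is such that $n^{-1}L\un$
converges in distribution to the law on $(0,1]$ with density
\[
  f_\theta(x):=e^{\gamma_E\theta}\Gamma(\theta+1)\,x^{\theta-2}p_\theta((1-x)/x).
\]
\end{theorem}

\begin{proof}
Fix $x\in(0,1]$, and let $b:=\lfloor nx\rfloor$. By~\eqref{cond},
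\[
  \pr[L\un\le b]\ =\ \frac{\pr[T_{0,b}=n]}{\pr[T_{0,n}=n]}
     \prod_{i=b+1}^n\pr[Z_i=0].
\]
The ratio tends to $p_\theta(1/x)/\{xp_\theta(1)\}$, by Theorem~\ref{local}.
Also $-\log\pr[Z_i=0]=\{\theta_i+O(\mu_i+1/i)\}/i$ for large~$i$, and
Lemma~\ref{blocks} gives
$\sum_{i=b+1}^n(\theta_i-\theta)/i=O(\delta(m,\theta)+m/n)$ for every~$m$. So
the product tends to $x^\theta$, and
$\pr[L\un\le b]\to x^{\theta-1}p_\theta(1/x)/p_\theta(1)$. This limit equals
$1$ at $x=1$ and vanishes as $x\to0$. Its derivative is~$f_\theta$, because
\eqref{delay} implies that
$\{y^{1-\theta}p_\theta(y)\}'=-\theta y^{-\theta}p_\theta(y-1)$ for $y>1$.
\end{proof}

\subsection{The spectrum of small components}

\begin{theorem}
With an implied constant depending only on $\theta$ and~$\Theta$,
\[
  \dtv\bigl(\law(C_1\un,\dots,C_a\un),\law(Z_1,\dots,Z_a)\bigr)
  \ =\ O(\eta_1+\eta_2).
\]
The distance thus tends to zero under QLC if $a=o(n)$, and is
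$O(\{(a+1)/n\}^{\beta_3})$ under QLC2, for some $\beta_3>0$.
\end{theorem}

\begin{proof}
As in Arratia and Tavar\'e~(1994), computing the likelihood ratio
from~\eqref{cond} shows that the distance equals $\ex\,w(T_{0,a})$, where
\[
  w(t):=\bigl(1-\pr[T_{a,n}=n-t]/\pr[T_{0,n}=n]\bigr)^+.
\]
We may assume that $\eta:=\eta_1+\eta_2$ is small, and hence that $a<n/4$.
Replacing $a$ by~$0$ does not increase $\eta_1$ or~$\eta_2$. So, for
$0\le t\le n/2$, \eqref{llt} and \eqref{delay} give
\[
  n\pr[T_{0,n}=n]=p_\theta(1)+O(\eta),\qquad
  n\pr[T_{a,n}=n-t]=p_\theta(1)+O(\eta+t/n).
\]
Therefore $w(t)=O(\eta+t/n)$, and this is trivially true for $t>n/2$ as well.
Now use $n^{-1}\ex T_{0,a}\le\Theta a/n=O(\eta)$ and~\eqref{rates}.
\end{proof}

\section{Technical bounds}\label{technical}

It remains to prove the two elementary estimates used in
Lemma~\ref{residual}. The first is a variant of [BN, Lemma~5.1].

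\begin{lemma}\label{blocks}
For $0\le a\le n$ and $m\ge1$, there is a set $I\subset(a,n]$ of at most $2m$
integers such that, for every real sequence $(y_i)$,
\[
  \Bigl|\sum_{i=a+1}^n(\theta_i-\theta)y_i\Bigr|
  \ \le\ \delta(m,\theta)\sum_{i=a+1}^n|y_i|
    +\frac{\Theta m}4\sum_{i=a+1}^{n-1}|y_{i+1}-y_i|
    +\Theta\sum_{i\in I}|y_i|.
\]
\end{lemma}

\begin{proof}
Let $I$ consist of the indices left over when all the blocks $(tm,(t+1)m]$
contained in $(a,n]$ are removed. These account for the last term. Label the
indices of any one block $1,\dots,m$, let $\bar\theta$ be the average of the
$\theta_i$ over it, and put
\[
  B_u\ :=\ \sum_{i\le u}(\theta_i-\bar\theta)
     \ =\ \frac1m\sum_{i\le u<j}(\theta_i-\theta_j).
\]
Then $B_0=B_m=0$ and $|B_u|\le\Theta u(m-u)/m\le\Theta m/4$. Summation by
parts shows that the block contributes
\[
  (\bar\theta-\theta)\sum_{i=1}^my_i+\sum_{u=1}^{m-1}B_u(y_u-y_{u+1}),
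\]
and $|\bar\theta-\theta|\le\delta(m,\theta)$.
\end{proof}

\begin{lemma}\label{coeffs}
For all $i\ge1$ and $l\ge2\Theta$, the coefficients $c_{ik}$ defined in the
proof of Lemma~\ref{residual} satisfy
\[
  \sum_{k\ge1}|c_{ik}|\le2\Theta^2\Bigl(\mu_i+\frac1{ir_i}\Bigr),\qquad
  \sum_{k\ge1}\sup_{i>l}|c_{ik}|\le2\Theta^2\Bigl(\mu_l+\frac1l\Bigr).
\]
\end{lemma}

\begin{proof}
We have $c_{ik}=\theta_i(k\eps_{ik}+b_{ik})$, where
$b_{ik}:=\bone\{k=1\}-\pr[Z_{i1}=k-1]$. The first bound follows because
$\sum_k|b_{ik}|=2\pr[Z_{i1}\ne0]\le2\Theta/(ir_i)$. For the second, if $i>l$,
then $|b_{i1}|\le\Theta/l$, and
$|b_{ik}|\le(\Theta/l)(\bone\{k=2\}+|\eps_{i,k-1}|)$ for $k\ge2$. Hence
\[
  \sum_k\sup_{i>l}|b_{ik}|\ \le\ (\Theta/l)(2+\mu_l)\ \le\ 2\Theta/l+\mu_l/2.
  \qedhere
\]
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item R.~Arratia, A.~D.~Barbour and S.~Tavar\'e (2003). \emph{Logarithmic
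combinatorial structures: a probabilistic approach.} European Mathematical
Society, Z\"urich.

\item R.~Arratia and S.~Tavar\'e (1994). Independent process approximations
for random combinatorial structures. \emph{Adv. Math.} \textbf{104}, 90--154.

\item A.~D.~Barbour and B.~Nietlispach (2011). Approximation by the Dickman
distribution and quasi-logarithmic combinatorial structures. \emph{Electron.
J. Probab.} \textbf{16}, 880--902. Theorem numbers refer to arXiv:1007.5269.

\item A.~D.~Barbour and A.~P\'osfai (2010). Couplings for irregular
combinatorial assemblies. arXiv:1011.0309.

\item C.~Bhattacharjee (2026). Dickman approximation of randomly weighted
sums via Stein's method. arXiv:2606.27875.

\item C.~Bhattacharjee and M.~Schulte (2022). Dickman approximation of
weighted random sums in the Kolmogorov distance. arXiv:2211.10171.

\item R.~de la Bret\`eche and G.~Tenenbaum (2021). On strong and almost sure
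local limit theorems for a probabilistic model of the Dickman distribution.
\emph{Lith. Math. J.} \textbf{61}, 301--311.

\item L.~Goldstein (2017). Non asymptotic distributional bounds for the
Dickman approximation of the running time of the Quickselect algorithm.
arXiv:1703.00505.

\item J.~Knopfmacher (1979). \emph{Analytic arithmetic of algebraic function
fields.} Marcel Dekker, New York.

\item E.~Manstavi\v cius (2009). Strong convergence on weakly logarithmic
combinatorial assemblies. arXiv:0903.1051.

\item D.~R.~McDonald (1979). On local limit theorem for integer valued random
variables. \emph{Teor. Veroyatnost. i Primenen.} \textbf{24}, 607--614.

\item J.~Mineka (1973). A criterion for tail events for sums of independent
random variables. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{25}, 163--170.

\item L.~C.~G.~Rogers (1999). Fastest coupling of random walks. \emph{J.
London Math. Soc.} \textbf{60}, 630--640.

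\item W.~Vervaat (1972). \emph{Success epochs in Bernoulli trials (with
applications in number theory).} Mathematical Centre Tracts 42, Amsterdam.
\end{list}

\end{document}
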